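\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\CCC}{\mathscr C}
\newcommand{\LLL}{\mathscr L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\Nt}{|\hskip-0.04cm|\hskip-0.04cm|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}

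\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\title{Hypocoercivity with Maxwell boundary condition:\\ a short proof without elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the hypocoercivity theorem of Bernou, Carrapatoso, Mischler and Tristani for linear kinetic equations that conserve mass, momentum and energy in a bounded domain with Maxwell boundary condition. A single inequality in time and space controls all the macroscopic quantities at once, and a minimization over paths turns it into a scalar product for which the operator is coercive. No elliptic problem is solved and no derivative of the normal vector is taken, so the result extends to Lipschitz domains. The weakly coercive case and the diffusive scaling follow in a few lines.
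\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set with Lipschitz boundary and outward unit normal $n$. We choose the origin so that $\int_\Omega x\dd x=0$, and we set
\[
\OO:=\Omega\times\R^d,\qquad \Sigma:=\partial\Omega\times\R^d,\qquad
\Sigma_\pm:=\{(x,v)\in\Sigma;\ \pm n(x)\cdot v>0\}.
\]
We are concerned with the long-time behavior of the equation
\begin{equation}\label{eq:main}
\partial_tf=\LLL f:=-v\cdot\nabla_xf+\CCC f\quad\text{in }(0,\infty)\times\OO,
\end{equation}
whose main examples are the Boltzmann and Landau equations linearized around the Maxwellian $\mu(v):=(2\pi)^{-d/2}e^{-|v|^2/2}$. We work in $\HH:=L^2(\OO;\mu^{-1}\dd x\dd v)$, with scalar product $\la\cdot,\cdot\ra$ and norm $\|\cdot\|$.

\smallskip\noindent{\it The boundary condition.}
Write $\gamma f$ for the trace of $f$ on $\Sigma$, and $R_xv:=v-2(n\cdot v)n$. The Maxwell condition is
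\begin{equation}\label{eq:BC}
\gamma f(x,v)=(1-\alpha(x))\,\gamma f(x,R_xv)+\alpha(x)\,\mu(v)\bar f(x)\quad\text{on }\Sigma_-,
\end{equation}
where $\bar f(x):=\sqrt{2\pi}\int_{n\cdot w>0}\gamma f(x,w)\,n\cdot w\dd w$, so that $\bar\mu=1$. The accommodation coefficient $\alpha:\partial\Omega\to[0,1]$ is measurable, and we assume that one of the following holds:
\begin{itemize}
\item[--] $\alpha\equiv0$ (specular reflection), in which case we put $\Gamma:=\emptyset$ and $\alpha_0:=1$;
\item[--] $\alpha\ge\alpha_0>0$ on a nonempty relatively open set $\Gamma\subset\partial\Omega$.
\end{itemize}
Every continuous $\alpha$ is admissible.

\smallskip\noindent{\it The collisional operator.}
The operator $\CCC$ acts on the variable $v$ alone. As in \cite{BCMT}, we assume the following in $L^2_v(\mu^{-1})$.
\begin{itemize}
\item[(A1)] $\ker\CCC=\operatorname{span}\{\mu,v_1\mu,\dots,v_d\mu,|v|^2\mu\}$. We call $\pi$ the orthogonal projection on this space, and $g^\perp:=g-\pi g$.
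\item[(A2)] $\CCC$ is self-adjoint, and $(-\CCC g,g)_{L^2_v(\mu^{-1})}\ge\lambda\|g^\perp\|^2_{L^2_v(\mu^{-1})}$ on $\Dom(\CCC)$ for some $\lambda>0$.
\item[(A3)] $\mu p\in\Dom(\CCC)$ for every polynomial $p$ of degree at most $4$.
\end{itemize}
Let $\PP$ be the space of polynomials in $v$ of degree at most $3$, with the norm of $L^2(\mu\dd v)$. We denote by $K$ the norm of the map $p\mapsto\CCC(\mu p)$ from $\PP$ to $L^2_v(\mu^{-1})$.

\smallskip\noindent{\it The domain.}
We use the standard notion of trace \cite{Bardos,Cessenat,Mischler}. A function $g$ with $g,\,v\cdot\nabla_xg\in L^1(\OO)$ is absolutely continuous on almost every chord of $\Omega$ of direction $v$, and $\gamma g$ collects its values at the endpoints. Integrating along chords gives Green's formula
\[
\int_\OO v\cdot\nabla_xg=\int_\Sigma\gamma g\;n\cdot v,
\]
whenever the last integrand is integrable or nonnegative.

We let $\Dom(\LLL)$ be the set of $f\in\HH$ such that $v\cdot\nabla_xf\in\HH$, $\CCC f\in\HH$, the function $(1+|v|)^3\gamma f\,n\cdot v$ is integrable on $\Sigma$, and \eqref{eq:BC} holds. The integrability requirement is automatic if $n$ extends to a Lipschitz field on $\bar\Omega$, as it does in \cite{BCMT}. Indeed, Green's formula for $g=f^2\mu^{-1}(n\cdot v)(1+|v|)^{-2}$ then shows that $(1+|v|)^{-1}\gamma f\,n\cdot v\in L^2(\Sigma;\mu^{-1})$, and the Cauchy--Schwarz inequality applies. Other notions of domain and of solution are discussed in Remark~\ref{rem:weak}.

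\subsection{Conservation laws}

Let $\RR_\Omega$ be the space of the fields $x\mapsto Ax$, with $A$ skew-symmetric, that are tangent to $\partial\Omega$. We define the space of equilibria
\[
\NN:=\begin{cases}
\R\mu&\text{if }\alpha\not\equiv0,\\
\{(a+R(x)\cdot v+c|v|^2)\mu;\ a,c\in\R,\ R\in\RR_\Omega\}&\text{if }\alpha\equiv0.
\end{cases}
\]
Its elements belong to $\Dom(\LLL)$ and are annihilated by $\LLL$. Let $\Pi$ be the orthogonal projection of $\HH$ on $\NN$. The condition $\Pi f=0$ says that $f$ has zero total mass and, when $\alpha\equiv0$, also zero total energy and zero angular momenta $\int_\OO R(x)\cdot v\,f$, $R\in\RR_\Omega$. These are the conditions (C1)--(C3) of \cite{BCMT}.

\subsection{Main results}

The following statement contains \cite[Theorem~1.1]{BCMT}, where $\alpha$ is Lipschitz and the distance to $\partial\Omega$ is of class $W^{3,\infty}$.

\begin{theo}\label{theo:hypo}
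Assume {\rm(A1)--(A3)}. One can find $\kappa>0$ and a scalar product $\lla\cdot,\cdot\rra$ on $\HH$, whose norm satisfies $\frac12\|f\|^2\le\Nt f\Nt^2\le\|f\|^2$, such that
\[
\lla-\LLL f,f\rra\ge\kappa\Nt f\Nt^2\qquad\text{for all }f\in\Dom(\LLL)\text{ with }\Pi f=0.
\]
Moreover $\kappa^{-1}\le C\big(\lambda^{-1}(1+K^2)+\alpha_0^{-1}\big)$, where $C$ depends only on $\Omega$ and $\Gamma$.
\end{theo}

The proof is constructive in the sense that it extracts no subsequence. The constant $C$ comes from a finite covering of the domain, from the trace inequality in $H^1(\Omega)$, and from comparing norms on fixed finite-dimensional spaces of polynomials.

\medskip
The proof in \cite{BCMT} follows the $L^2$ methods of \cite{Herau,DMS,Guo,EGKM,BG}. It corrects $\la\cdot,\cdot\ra$ by three terms of different sizes, for the energy, the momentum and the mass. These are built from two Poisson problems and a Lam\'e system, with boundary conditions fitted to \eqref{eq:BC}, and they require several Korn inequalities and $H^2$ regularity up to the boundary. The later treatments of specular or Maxwell reflection that we know of, such as \cite{CK,Medina}, rely on the same Lam\'e system. We proceed differently, in three stages.

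\smallskip
(i) We keep the time variable and use test functions supported away from the boundary. Since $\pi f/\mu$ is quadratic in $v$, its third differences in $v$ vanish. This one identity shows that $f$ is close to $\mu$ times a polynomial in $(t,x,v)$.

\smallskip
(ii) The boundary condition is then needed only to identify that polynomial, which is a matter of linear algebra.

\smallskip
(iii) The resulting inequality holds for all paths in $\HH$, whether or not they solve \eqref{eq:main}. Minimizing its deficit over the paths issued from a given point yields the correction to the scalar product. The correction is thus given by a variational formula rather than in closed form, and no well-posedness theory is involved.

\medskip
Theorem~\ref{theo:hypo} implies the decay estimate of \cite[Theorem~1.2]{BCMT}. Here a solution is a function $f\in C^1([0,\infty);\HH)$ with values in $\Dom(\LLL)$ that satisfies \eqref{eq:main}, or a limit of such functions in $\HH$, locally uniformly in time.

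\begin{theo}\label{theo:decay}
Assume {\rm(A1)--(A3)}. Every solution with initial datum $f_{\rm in}\in\HH$ satisfies
\[
\|f(t)-\Pi f_{\rm in}\|\le\sqrt2\,e^{-\kappa t}\,\|f_{\rm in}-\Pi f_{\rm in}\|,\qquad t\ge0.
\]
\end{theo}

Several ideas used below come from earlier work. Proving decay through a Poincar\'e inequality in time and space, with the transport term measured in a negative norm, is the method of Albritton, Armstrong, Mourrat and Novack \cite{AAMN}; see also \cite{CLW}. The closest work in this direction is that of Dietert, H\'erau, Hutridurga and Mouhot \cite{DHHM}, who treat Maxwell boundary conditions by inverting the divergence. These papers deal with operators whose only collision invariant is the mass. For several invariants, a finite-time transport estimate on the torus appears in \cite{Lee}.

The classification of local Maxwellians that solve the free transport equation goes back to Boltzmann. It is the last step of Guo's compactness argument \cite{Guo}, and it is made quantitative for confining potentials in \cite{CDHMMS}. Stages (i) and (ii) are a quantitative version in a domain, modelled on the derivation of Korn's inequality from Lions' lemma \cite{DL}. Stage (iii) is the construction of a storage function in linear-quadratic control, due to Willems \cite{Willems}. What we add is the inequality of Proposition~\ref{prop:korn} and its combination with that construction.

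\smallskip
Section~\ref{sec:ineq} contains the functional inequalities and Section~\ref{sec:proof} the proofs of both theorems. Sections~\ref{sec:weak} and~\ref{sec:hydro} recover the two other hypocoercivity estimates of \cite{BCMT}. Until the end of Section~\ref{sec:proof}, the constants implied by $\lesssim$ depend only on $\Omega$ and $\Gamma$.

\section{Functional inequalities}\label{sec:ineq}

Throughout this section, $Q:=(0,1)\times\Omega$, and $H^{-m}(Q)$ is the dual of $H^m_0(Q)$.

\subsection{The Lions--Ne\v cas inequality}

The next lemma is classical \cite{Necas}. We include a proof, in order to show that it rests on nothing more than Plancherel's theorem. It uses a representation formula supported in a cone, as in \cite{Smith}, and estimates the kernel on the Fourier side, as in \cite{Duran}.

\begin{lem}\label{lem:necas}
For every $u\in L^2(Q)$, there is a polynomial $P$ in $(t,x)$ of degree at most $2$ such that
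\[
\|u-P\|_{L^2(Q)}\lesssim M:=\|\nabla^3_{t,x}u\|_{H^{-3}(Q)}.
\]
\end{lem}

\begin{proof}
Fix $y_0\in\bar Q$. Since $\Omega$ is Lipschitz, there are an open ball $U$ centered at $y_0$, a nonempty open convex cone $S\subset\R^{1+d}$ and $r>0$ such that
\begin{equation}\label{eq:cone}
(U\cap\bar Q)-S_r\subset Q,\qquad S_r:=\{y\in S;\ |y|<r\}.
\end{equation}
Take $\rho\in C_c^\infty(S_{r/3})$ with integral $1$, and write $g_s:=s^{-1-d}g(\cdot/s)$ for any function $g$. Integrating the identity $\partial_s\rho_s=-\Div\,(y\rho)_s$ over $s\in(0,1)$, we get
\[
\delta_0-\rho=\Div k,\qquad k:=\int_0^1(y\rho)_s\dd s,\qquad
|\hat k(\xi)|\lesssim\int_0^1\frac{\mathrm ds}{(1+s|\xi|)^2}=\frac1{1+|\xi|}.
\]
The convolution cube of this identity is
\[
\delta_0=\psi+\sum_{i,j,l}\partial_i\partial_j\partial_l\,k_{ijl},\qquad
\psi:=3\rho-3\rho*\rho+\rho*\rho*\rho,\qquad k_{ijl}:=k_i*k_j*k_l.
\]
Here $\psi\in C_c^\infty(S_r)$ and $\supp k_{ijl}\subset S_r\cup\{0\}$. By Plancherel's theorem, convolution with $k_{ijl}$ maps $H^{-3}(\R^{1+d})$ to $L^2(\R^{1+d})$.

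Extend $u$ by zero. By the Hahn--Banach theorem, there is $g_{ijl}\in H^{-3}(\R^{1+d})$ of norm $\lesssim M$ that coincides with $\partial_i\partial_j\partial_lu$ in $Q$. By \eqref{eq:cone}, we have $u-\psi*u=\sum k_{ijl}*g_{ijl}$ in $U\cap Q$, and therefore
\[
\|u-\psi*u\|_{L^2(U\cap Q)}\lesssim M.
\]
Since $y_0-\supp\psi$ is a compact subset of $Q$, we may shrink $U$ so that $U-\supp\psi\subset Q$. Then $|\nabla^3(\psi*u)|=|\psi*\nabla^3u|\lesssim M$ in $U$. The second-order Taylor polynomial $P_U$ of $\psi*u$ at $y_0$ thus satisfies $\|u-P_U\|_{L^2(U\cap Q)}\lesssim M$.

Cover $\bar Q$ by finitely many such balls. If $U\cap U'\cap Q\ne\emptyset$, the $L^2$ norm of $P_U-P_{U'}$ on this open set is $\lesssim M$. The same bound holds on $Q$, by equivalence of norms on polynomials of degree at most $2$. As $Q$ is connected, any one of the $P_U$ can serve as $P$.
\end{proof}

\subsection{A kinetic Korn inequality}

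Let $\VV$ be the space of the functions $\varphi\in C^1(\bar\Omega;\PP)$ such that
\begin{equation}\label{eq:V}
\varphi(x,\cdot)\text{ is constant for }x\in\partial\Omega\setminus\Gamma,\qquad
\int_{\R^d}\varphi(x,v)\,v\,\mu\dd v=0\text{ for }x\in\Gamma.
\end{equation}
We give it the norm of $H^1(\Omega;\PP)$, so that its dual $\VV'$ is a Hilbert space. For $g,h\in\HH$, we write $h+Tg$ for the element of $\VV'$ given by
\[
\varphi\longmapsto\int_\OO(h\,\varphi-g\;v\cdot\nabla_x\varphi).
\]
Thus $T$ is a weak form of $v\cdot\nabla_x$, bounded from $\HH$ to $\VV'$. We then define a continuous quadratic form on $\HH\times\HH$ by
\[
E(g,h):=\|g^\perp\|^2+\|\Pi g\|^2+\|h+Tg\|^2_{\VV'}.
\]

\begin{prop}\label{prop:korn}
There is a constant $C_0=C_0(\Omega,\Gamma)$ such that
\[
\int_0^1\|F\|^2\dd t\le C_0\int_0^1E(F,\partial_tF)\dd t\qquad\text{for all }F\in H^1(0,1;\HH).
\]
\end{prop}

\begin{proof}
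Let $Y:=\partial_t+v\cdot\nabla_x$ and $X:=L^2(0,1;\HH)$. Let $\WW$ be the space of $\varphi\in C^1(\bar Q;\PP)$ that take their values in $\VV$ and vanish at $t=0$ and $t=1$. For $F\in X$, set
\[
N(F):=\|F^\perp\|_X+\|\Pi F\|_X+\sup\Big\{\int_{Q\times\R^d}F\,Y\varphi;\ \varphi\in\WW,\ \|\varphi\|_{H^1(Q;\PP)}\le1\Big\}.
\]
This is a seminorm, and $N(F)\lesssim\|F\|_X$. If $F\in H^1(0,1;\HH)$, an integration by parts in time gives $N(F)^2\le3\int_0^1E(F,\partial_tF)\dd t$. It is therefore enough to prove that
\begin{equation}\label{eq:N}
\|F\|_X\lesssim N(F)\qquad\text{for all }F\in X.
\end{equation}
Let $\ZZ$ be the finite-dimensional space of the functions $(a+b\cdot v+c|v|^2)\mu$, where $a,b_1,\dots,b_d,c$ are polynomials in $(t,x)$ of degree at most $2$.

\smallskip\noindent{\sl Step 1. The distance from $F$ to $\ZZ$ is $\lesssim N(F)$.}
Write $\pi F=\mu u$, where $u=a+b\cdot v+c|v|^2$ has coefficients in $L^2(Q)$. In this step the constants also depend on vectors $w,e\in\R^d$, of which only finitely many are used.

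Let $p_w\in\PP$ represent the evaluation at $w$, that is $\int q\,p_w\,\mu\dd v=q(w)$ for all $q\in\PP$. If $\chi\in C_c^\infty(Q)$, then $\chi p_w\in\WW$. Since $u\,Y\chi$ has degree at most $3$ in $v$,
\[
\int_Qu(\cdot,w)\,(\partial_t+w\cdot\nabla_x)\chi
=\int_{Q\times\R^d}\pi F\;Y(\chi p_w)
=\int_{Q\times\R^d}(F-F^\perp)\,Y(\chi p_w).
\]
It follows that
\begin{equation}\label{eq:Yw}
\|(\partial_t+w\cdot\nabla_x)\,u(\cdot,w)\|_{H^{-1}(Q)}\lesssim N(F).
\end{equation}

For $j=0,1,2,3$, put $u_j:=u(\cdot,w+je)$ and $Y_j:=\partial_t+(w+je)\cdot\nabla_x$. The operators $Y_j$ commute, and each $Y_ju_j$ is bounded by \eqref{eq:Yw}. Because $u$ is quadratic in $v$,
\[
u_0=3u_1-3u_2+u_3,\qquad\text{whence}\qquad\|Y_1Y_2Y_3u_0\|_{H^{-3}(Q)}\lesssim N(F).
\]
On the other hand $Y_j=Y_0+j\,e\cdot\nabla_x$, so that $Y_1Y_2Y_3u_0$ equals $6(e\cdot\nabla_x)^3u_0$ plus a combination of second derivatives of $Y_0u_0$. Hence $\|(e\cdot\nabla_x)^3u_0\|_{H^{-3}(Q)}\lesssim N(F)$. By polarization in $e$, this bound holds for all third derivatives of $u_0$ in $x$. Substituting $\partial_t=Y_0-w\cdot\nabla_x$ extends it to all third derivatives in $(t,x)$.

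The coefficients $a,b,c$ are linear combinations of the values $u(\cdot,w)$ at the origin and at the vectors $\pm e_i$ of the canonical basis. Lemma~\ref{lem:necas} applies to each of them and provides $G\in\ZZ$ such that
\begin{equation}\label{eq:dist}
\|F-G\|_X\le\|F^\perp\|_X+\|\pi F-G\|_X\lesssim N(F).
\end{equation}

\smallskip\noindent{\sl Step 2. $N$ is a norm on $\ZZ$.}
Let $G=\mu u\in\ZZ$ satisfy $N(G)=0$, with $u=a+b\cdot v+c|v|^2$. By \eqref{eq:Yw}, we have $Yu=0$. Sorting by degree in $v$, and writing $\nabla^s_x$ for the symmetric gradient, we find
\begin{equation}\label{eq:macro}
\partial_ta=0,\qquad\partial_tb+\nabla_xa=0,\qquad\partial_tc\;I_d+\nabla_x^sb=0,\qquad\nabla_xc=0.
\end{equation}
Moreover, the divergence theorem turns $\int G\,Y\varphi=0$ into
\begin{equation}\label{eq:bdry}
\int_0^1\!\!\int_\Sigma u\,\varphi\,\mu\;n\cdot v=0\qquad\text{for all }\varphi\in\WW.
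\end{equation}

Taking $\varphi$ independent of $v$ in \eqref{eq:bdry} gives $b\cdot n=0$ on $\partial\Omega$. By \eqref{eq:macro}, $c$ depends only on $t$ and $d\,|\Omega|\,\partial_tc=-\int_\Omega\Div b=0$. So $c$ is constant and $\nabla^s_xb=0$, that is $b=A(t)x+b_0(t)$ with $A(t)$ skew-symmetric. Since $b$ is tangent and divergence free, $\int_\Omega b_i=\int_\Omega\Div(x_ib)=0$, and so $b_0=0$ by our choice of origin. Next, the matrix $\nabla_x^2a=-A'(t)$ is both symmetric and skew-symmetric, so $A$ is constant, and then $a$ is constant too. We have shown that
\[
u=a+Ax\cdot v+c|v|^2,\qquad a,c\in\R,\quad Ax\in\RR_\Omega.
\]
If $\alpha\equiv0$, this means that $G\in\NN$.

If $\alpha\not\equiv0$, take $\varphi=\chi(t,x)p(v)$ in \eqref{eq:bdry}, where $\chi$ vanishes for $t\in\{0,1\}$ and for $x\in\partial\Omega\setminus\Gamma$, and where $p\in\PP$ is orthogonal to $v_1,\dots,v_d$. For almost every $x\in\Gamma$, the polynomial $(n\cdot v)\,u(x,v)\in\PP$ is orthogonal to all such $p$, so it is a linear form in $v$. Thus $c=0$, and $Ax=0$ almost everywhere on $\Gamma$. The set $\Gamma$ has positive $(d-1)$-dimensional measure, whereas the kernel of a nonzero skew-symmetric matrix has dimension at most $d-2$. Hence $A=0$, and again $G\in\NN$.

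In both cases $G=\Pi G$, which vanishes because $N(G)=0$.

\smallskip\noindent{\sl Step 3. Conclusion.}
As $\ZZ$ has finite dimension, Step 2 gives $\|G\|_X\lesssim N(G)$ on $\ZZ$. With $G$ as in \eqref{eq:dist}, we obtain
\[
\|G\|_X\lesssim N(F)+N(F-G)\lesssim N(F)+\|F-G\|_X\lesssim N(F),
\]
and \eqref{eq:N} follows from \eqref{eq:dist}.
\end{proof}

\section{Proof of Theorem~\ref{theo:hypo}}\label{sec:proof}

We first bound $E(f,\LLL f)$ by the dissipation $\la-\LLL f,f\ra$. We then remove the time variable from Proposition~\ref{prop:korn}.

\subsection{Microscopic part and boundary terms}

For $f\in\Dom(\LLL)$, define $z$ on $\Sigma$ by $\gamma f=\mu(\bar f+z)$, and set
\[
\Theta(f)^2:=\int_{\Sigma_+}\alpha\,z^2\mu\;n\cdot v .
\]
The first estimate below is the Darroz\`es--Guiraud inequality \cite{DG}; compare \cite[Lemma~3.1]{BCMT}. The truncation in its proof only serves to allow traces that are not square integrable.

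\begin{lem}\label{lem:micro}
For every $f\in\Dom(\LLL)$,
\[
\la v\cdot\nabla_xf,f\ra\ge\tfrac12\Theta(f)^2,\qquad
\|v\cdot\nabla_xf-Tf\|_{\VV'}\lesssim\alpha_0^{-1/2}\Theta(f),\qquad
\|\CCC f\|_{\VV'}\le K\|f^\perp\|.
\]
\end{lem}

\begin{proof}
The boundary condition \eqref{eq:BC} and the definition of $\bar f$ give
\begin{equation}\label{eq:z}
z(x,R_xv)=(1-\alpha(x))\,z(x,v)\ \text{ on }\Sigma_+,\qquad\int_{\R^d}z\,\mu\;n\cdot v\dd v=0\ \text{ on }\partial\Omega.
\end{equation}
Indeed, the integral over $\{n\cdot v>0\}$ vanishes by definition of $\bar f$, and the one over $\{n\cdot v<0\}$ then vanishes by the first identity.

Let $\beta_m(s):=s^2$ for $|s|\le m$ and $\beta_m(s):=2m|s|-m^2$ otherwise. For each $x\in\partial\Omega$, the function
\[
\Phi_m(s):=\beta_m(\bar f+s)-\beta_m(\bar f)-\beta_m'(\bar f)\,s
\]
is convex and nonnegative, vanishes at $0$, and tends to $s^2$ as $m\to\infty$. Green's formula for $\mu\beta_m(f/\mu)$, together with \eqref{eq:z} and $\int v\mu\dd v=0$, yields
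\begin{align*}
\int_\OO\beta_m'(f/\mu)\,v\cdot\nabla_xf
&=\int_\Sigma\Phi_m(z)\,\mu\;n\cdot v\\
&=\int_{\Sigma_+}\big[\Phi_m(z)-\Phi_m((1-\alpha)z)\big]\mu\;n\cdot v
\ \ge\int_{\Sigma_+}\alpha\,\Phi_m(z)\,\mu\;n\cdot v.
\end{align*}
The first estimate follows as $m\to\infty$, by dominated convergence on the left and Fatou's lemma on the right.

For $\varphi\in\VV$, Green's formula shows that the value of $v\cdot\nabla_xf-Tf$ at $\varphi$ is
\[
\int_\Sigma(\bar f+z)\,\varphi\,\mu\;n\cdot v=\int_{\Gamma\times\R^d}z\,\varphi\,\mu\;n\cdot v,
\]
by \eqref{eq:V} and \eqref{eq:z}. By the Cauchy--Schwarz inequality and the first identity in \eqref{eq:z}, this is $\lesssim\alpha_0^{-1/2}\Theta(f)\|\varphi\|_{L^2(\partial\Omega;\PP)}$. The trace inequality in $H^1(\Omega)$ gives the second estimate.

Finally, $\int_\OO\varphi\,\CCC f=\la f^\perp,\CCC(\mu\varphi)\ra$ by (A1)--(A3), which gives the third estimate.
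\end{proof}

Together with (A2), the lemma shows that $\la-\LLL f,f\ra\ge\lambda\|f^\perp\|^2+\frac12\Theta(f)^2$. Since $\LLL f+Tf=\CCC f-(v\cdot\nabla_xf-Tf)$, it also shows that, for $f\in\Dom(\LLL)$ with $\Pi f=0$,
\begin{equation}\label{eq:E}
E(f,\LLL f)\le\Lambda\,\la-\LLL f,f\ra,\qquad\Lambda:=\frac{1+2K^2}{\lambda}+\frac{C_1}{\alpha_0},
\end{equation}
for some constant $C_1=C_1(\Omega,\Gamma)\ge1$.

\subsection{Macroscopic part}

\begin{prop}\label{prop:B}
There is a bounded, self-adjoint and nonnegative operator $B$ on $\HH$, depending only on $\Omega$ and $\Gamma$, such that
\begin{equation}\label{eq:B}
\|g\|^2\le C_0E(g,h)+2\la Bg,h\ra\qquad\text{for all }g,h\in\HH.
\end{equation}
\end{prop}

\begin{proof}
Let $\ell(g,h):=C_0E(g,h)-\|g\|^2$. Summing Proposition~\ref{prop:korn} over the intervals $(j,j+1)$, we see that the quadratic form
\[
J(F):=\int_0^\infty\ell(F,\partial_tF)\dd t
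\]
is nonnegative on $H^1(0,\infty;\HH)$. Define
\[
q(g):=\inf\{J(F);\ F\in H^1(0,\infty;\HH),\ F(0)=g\}.
\]
Then $\sqrt q$ is a quotient of the Hilbertian seminorm $\sqrt J$, so it is a Hilbertian seminorm too. The choice $F(t)=e^{-t}g$ shows that $q(g)\le\frac12\ell(g,-g)\lesssim\|g\|^2$. By the Riesz theorem, $q(g)=\la Bg,g\ra$ for a bounded, self-adjoint and nonnegative $B$.

Given $g,h\in\HH$ and $\tau>0$, follow the segment $t\mapsto g+th$ up to time $\tau$, and continue with an arbitrary path issued from $g+\tau h$. Taking the infimum over the latter, we get
\[
q(g)\le\int_0^\tau\ell(g+th,h)\dd t+q(g+\tau h).
\]
Subtract $q(g)$, divide by $\tau$ and let $\tau\to0$. This gives $0\le\ell(g,h)+2\la Bg,h\ra$, which is \eqref{eq:B}.
\end{proof}

\subsection{Proof of Theorems~\ref{theo:hypo} and~\ref{theo:decay}}\label{ssec:end}

Define
\[
\lla f,g\rra:=\la f,g\ra-2\kappa\la Bf,g\ra,\qquad\kappa:=\frac1{4\|B\|+2C_0\Lambda}.
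\]
Then $\frac12\|f\|^2\le\Nt f\Nt^2\le\|f\|^2$, and $\kappa$ has the announced size. Let $f\in\Dom(\LLL)$ with $\Pi f=0$. Using \eqref{eq:B} with $(g,h)=(f,\LLL f)$, and then \eqref{eq:E}, we obtain
\begin{align*}
\lla-\LLL f,f\rra&=\la-\LLL f,f\ra+2\kappa\la Bf,\LLL f\ra\\
&\ge\la-\LLL f,f\ra-\kappa C_0E(f,\LLL f)+\kappa\|f\|^2\\
&\ge\tfrac12\la-\LLL f,f\ra+\kappa\|f\|^2\ \ge\ \kappa\Nt f\Nt^2.
\end{align*}
This proves Theorem~\ref{theo:hypo}.\qed

\medskip
For $f\in\Dom(\LLL)$ and $g\in\NN$, we have $\la\LLL f,f+sg\ra=\la\LLL(f+sg),f+sg\ra\le0$ for all $s\in\R$. Hence $\Pi\LLL f=0$. If $f$ is a $C^1$ solution, then $f-\Pi f_{\rm in}$ is therefore a solution with values in $\ker\Pi$. Theorem~\ref{theo:hypo} and Gronwall's lemma give the estimate of Theorem~\ref{theo:decay}, which then passes to limits of such solutions.\qed

\begin{rem}\label{rem:weak}
The domain of $\LLL$ enters the proof of Theorem~\ref{theo:hypo} only through \eqref{eq:E}. The theorem therefore holds, with the same scalar product, for any realization of $\LLL$ that satisfies \eqref{eq:E}. In particular it holds on the closure of the graph of $\LLL$.

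Exponential decay also holds for weak solutions. Suppose that $f\in C([0,\infty);\HH)$ has a trace satisfying \eqref{eq:BC}, that it satisfies \eqref{eq:main} in the sense of Green's formula against $C^1$ test functions with values in $\PP$, and that
\[
\|f(t)\|^2+\int_s^t\big(2\lambda\|f^\perp\|^2+\Theta(f)^2\big)\le\|f(s)\|^2,\qquad 0\le s\le t.
\]
If $\Pi f(0)=0$, testing with $\NN/\mu$ gives $\Pi f(t)=0$. The last two computations in Lemma~\ref{lem:micro} give $N(f)^2\lesssim\Lambda(\|f(0)\|^2-\|f(1)\|^2)$, while $\|f(1)\|\le\|f\|_X\lesssim N(f)$ by \eqref{eq:N}. So the norm of $f$ contracts by a fixed factor in each unit of time.
\end{rem}

\section{Weakly coercive operators}\label{sec:weak}

Let $\omega_0=\omega_0(v)\ge1$ be a weight and $\HH_0:=L^2(\OO;\omega_0^{-1}\mu^{-1})$. To cover soft potentials, we keep (A1) and replace (A2)--(A3) by the following assumptions, taken from \cite[Section~4]{BCMT}.
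\begin{itemize}
\item[(A2')] $\CCC$ is self-adjoint and $(-\CCC g,g)_{L^2_v(\mu^{-1})}\ge\lambda\|g^\perp\|^2_{L^2_v(\omega_0^{-1}\mu^{-1})}$ on $\Dom(\CCC)$.
\item[(A3')] For every polynomial $p$ of degree at most $4$, we have $\mu p\in\Dom(\CCC)$ and $\CCC(\mu p)\in L^2_v(\omega_0\mu^{-1})$, and $|\int p\,g^\perp\dd v|\le C_p\|g^\perp\|_{L^2_v(\omega_0^{-1}\mu^{-1})}$ on $\Dom(\CCC)$.
\end{itemize}
We recover \cite[Theorem~4.1]{BCMT}.

\begin{theo}
Under {\rm(A1), (A2'), (A3')}, there are $\kappa'>0$ and an equivalent scalar product on $\HH$ such that $\lla-\LLL f,f\rra\ge\kappa'\|f\|^2_{\HH_0}$ for all $f\in\Dom(\LLL)$ with $\Pi f=0$.
\end{theo}

\begin{proof}
Let $\pi_4$ be the orthogonal projection in $L^2_v(\mu^{-1})$ on the functions $\mu p$ with $\deg p\le4$. Elements of $\VV$ have degree at most $3$ in $v$, so that
\[
E(\pi_4f,\pi_4\LLL f)=\|\pi_4f^\perp\|^2+\|\LLL f+Tf\|^2_{\VV'}.
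\]
By (A3'), both $\|\pi_4f^\perp\|$ and $\|\CCC f\|_{\VV'}$ are bounded by a multiple of $\|f^\perp\|_{\HH_0}$. The first two estimates of Lemma~\ref{lem:micro} do not involve $\CCC$. With (A2'), we get $E(\pi_4f,\pi_4\LLL f)\le\Lambda'\la-\LLL f,f\ra$ for some $\Lambda'$.

Define $\kappa$ and the scalar product as in Section~\ref{ssec:end}, with $\Lambda'$ and $\pi_4B\pi_4$ in place of $\Lambda$ and $B$. Applying \eqref{eq:B} to $(\pi_4f,\pi_4\LLL f)$, we obtain
\[
\lla-\LLL f,f\rra\ge\tfrac12\la-\LLL f,f\ra+\kappa\|\pi_4f\|^2\ge\tfrac\lambda2\|f^\perp\|^2_{\HH_0}+\kappa\|\pi f\|^2.
\]
We conclude since $\|f\|_{\HH_0}\le\|f^\perp\|_{\HH_0}+\|\pi f\|$.
\end{proof}

\section{Hydrodynamic limits}\label{sec:hydro}

We return to (A1)--(A3) and consider $\LLL_\eps:=-\eps^{-1}v\cdot\nabla_x+\eps^{-2}\CCC$ for $\eps\in(0,1]$. With $B$ and $\kappa$ as in Section~\ref{ssec:end}, set
\[
\lla f,g\rra_\eps:=\la f,g\ra-2\kappa\eps\la Bf,g\ra,
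\]
so that $\frac12\|f\|^2\le\Nt f\Nt_\eps^2\le\|f\|^2$. We recover \cite[Theorem~5.1]{BCMT}.

\begin{theo}
For all $\eps\in(0,1]$ and all $f\in\Dom(\LLL)$ with $\Pi f=0$,
\[
\lla-\LLL_\eps f,f\rra_\eps\ge\kappa\Nt f\Nt_\eps^2+\frac{\lambda}{2\eps^2}\|f^\perp\|^2.
\]
\end{theo}

\begin{proof}
Lemma~\ref{lem:micro} gives $\la-\LLL_\eps f,f\ra\ge\lambda\eps^{-2}\|f^\perp\|^2+\frac12\Theta(f)^2$. Since $\eps\LLL_\eps f+Tf=\eps^{-1}\CCC f-(v\cdot\nabla_xf-Tf)$, it also gives $E(f,\eps\LLL_\eps f)\le\Lambda\la-\LLL_\eps f,f\ra$, with the same $\Lambda$ as in \eqref{eq:E}. Applying \eqref{eq:B} to $(f,\eps\LLL_\eps f)$, we find
\[
\lla-\LLL_\eps f,f\rra_\eps\ge\tfrac12\la-\LLL_\eps f,f\ra+\kappa\|f\|^2,
\]
and the claim follows.
\end{proof}

\phantomsection
\end{document}
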